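# RASTER: Exact and Efficient Prediction Intervals for Stationary Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

Conformal prediction guarantees the coverage of a prediction interval when the data are exchangeable, and time series rarely are. Existing guarantees for time series either lose a term that depends on the unknown dependence or hold only on average over many forecasts. We show that stationarity alone is enough. For any forecasting algorithm and any sample size $n$, we construct a randomized prediction set whose coverage is exactly $1-\alpha$ under every stationary distribution. It preserves the conditional coverage of a calibrated forecaster up to order $n^{-1/2}$. We then determine what this guarantee costs by treating the interval's half-length as a functional to be estimated. On independent data, the worst-case mean squared coverage error of any exact method is asymptotically at least $4\alpha(1-\alpha)/n$, four times that of split conformal prediction. The RASTER method attains this bound. For continuously distributed residuals, it is also consistent under ergodicity and asymptotically normal under geometric mixing.

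## 1 Introduction

A grid operator who forecasts tomorrow's electricity demand also needs to know how wrong the forecast could be. A prediction interval supplies this, and the operator uses it to decide how much power to hold in reserve. Its width is usually learned from past forecast errors. Those errors are dependent, because a cold spell or a slow change in consumption produces many large errors in a row. How long such episodes last is unknown, and they may outlast the whole record.

Conformal prediction gives finite-sample coverage without a model, provided that the order of the observations carries no information (Vovk et al., 2005; Lei et al., 2018). Two lines of work extend it to time series. The first bounds the coverage lost to dependence (Chernozhukov et al., 2018; Barber et al., 2023; Oliveira et al., 2024; Barber and Pananjady, 2025). These bounds involve quantities, such as mixing coefficients, that the analyst does not know. The second adjusts the interval after each observation and controls the frequency of misses over a long run (Gibbs and Candès, 2021; Angelopoulos et al., 2024). It does not give the coverage of one specified forecast from a finite record. To our knowledge, it has remained open whether an accurate interval can have exact finite-sample coverage under stationarity alone, and how much precision must be given up for it.

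We answer both questions, and pose the second in the terms of Han et al. (2026), who studied independent patients with a right-censored covariate. They treated the half-length of a prediction interval as a functional of the population and derived its efficient influence function. From it they built an estimating equation that stays unbiased when a working model is wrong and is efficient when the working models are right. For a time series, independence plays a role like that of a working model, and we require unbiasedness under every stationary distribution. A stationary series can follow a linear trend throughout the observed record, so the influence function must remove such a trend. This multiplies the variance by four.

An unbiased estimating equation does not by itself give exact coverage. We obtain exactness by starting a sequential calibration at a random point in the past and making it spend a prescribed budget of misses. Applied to any forecaster, this device gives coverage of exactly $1-\alpha$. Combined with the efficient estimating equation, it gives the RASTER method (RAndom STart with Efficient Recalibration), which attains the factor of four.

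## 2 Prediction intervals for a stationary time series

Let $Z_t=(X_t,Y_t)$, $t\in\mathbb Z$, be a strictly stationary sequence in a standard Borel space. The outcome $Y_t$ is real, and the covariate $X_t$ may contain lagged outcomes. Fix $\alpha\in(0,1)$ and write $\bar\alpha=\min(\alpha,1-\alpha)$.

A prediction rule computes a set $\widehat C$ from $Z_1,\ldots,Z_n$, the new covariate $X_{n+1}$, and independent randomization. All rules are assumed jointly measurable. A *miss* is the event $Y_{n+1}\notin\widehat C$. We call a rule *valid* if

$$
\operatorname{pr}(Y_{n+1}\in\widehat C)\ge 1-\alpha
$$

under every stationary distribution, and *exact* if equality always holds.

Exactness alone is easy to achieve, by reporting the empty set with probability $\alpha$ and the whole line otherwise. We therefore also ask for accuracy, in two senses. When a forecaster models the dependence well, the coverage conditional on the past should stay close to $1-\alpha$. When only a center is supplied, the half-length should be estimated precisely.

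For the second sense, let $g$ be a fixed center, fitted beforehand, and let $S_t=|Y_t-g(X_t)|$ be the residual. A half-length rule reports $g(X_{n+1})\pm\widehat\zeta$, where $\widehat\zeta$ depends on $S_1,\ldots,S_n$ and the randomization. The values $+\infty$ and $-\infty$ stand for the whole line and the empty set. When $S_t$ has a continuous distribution function $F$, the target half-length $\zeta$ solves $F(\zeta)=1-\alpha$. We measure the error of $\widehat\zeta$ by

$$
D=F(\widehat\zeta)-(1-\alpha).
$$

For independent residuals, $D$ is the error in the coverage of the reported interval, given the data and the randomization.

## 3 Conformal prediction methods in the stationary setting

### 3.1 Split conformal prediction

Split conformal prediction takes $\widehat\zeta$ to be the $\lceil(n+1)(1-\alpha)\rceil$-th smallest of $S_1,\ldots,S_n,\infty$. For independent continuous residuals, $F(\widehat\zeta)$ has a beta distribution (Vovk, 2012), and

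$$
E(D)=O(n^{-1}),\qquad nE(D^2)\to\alpha(1-\alpha). \tag{1}
$$

Dependence can be measured by the mixing coefficient $\beta(k)$. This is the total variation distance between the joint law of $(S_t)_{t\le0}$ and $(S_t)_{t\ge k}$ and the product of their laws. Barber and Pananjady (2025) bound the loss of coverage by a term of order $\min_k\{k/n+\beta(k)\}$.

Without control of $\beta$, all coverage can be lost. Repeat the residuals $1,2,\ldots,L$ periodically, starting from a uniformly random phase. This sequence is stationary. In all but $n$ of the $L$ phases, the new residual exceeds all $n$ earlier ones. If $\alpha\ge1/(n+1)$, the coverage is therefore at most $n/L$.

### 3.2 Adaptive conformal inference

Adaptive conformal inference lowers the nominal miss level after a miss and raises it otherwise, with step size $\gamma$. On any sequence, the frequency of misses over $T$ forecasts is within $(1+\gamma)/(\gamma T)$ of $\alpha$ (Gibbs and Candès, 2021). If the level has itself reached a stationary distribution, each forecast misses with probability $\alpha$. A finite record does not ensure this.

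A large step tightens the frequency bound but makes the level fluctuate (Zaffran et al., 2022). Decreasing steps give convergence on independent data, with a slower frequency bound (Angelopoulos et al., 2024). Recent work studies cumulative conditional coverage error (Liang et al., 2026) and the cost of constraining the number of misses at every time (Liu, 2026). These criteria concern a run of forecasts, whereas ours concerns the single forecast at time $n+1$.

## 4 The RASTER method

### 4.1 Exact coverage from a random start

We first describe all exact rules. Let $\ell(z_1,\ldots,z_{n+1})$ be the probability of a miss at the given data, taken over the randomization.

**Proposition 1.** *A rule is exact if and only if there is a measurable function $h$ with $|h|\le n$ such that, for all $z_1,\ldots,z_{n+1}$,*

$$
\ell(z_1,\ldots,z_{n+1})-\alpha=h(z_2,\ldots,z_{n+1})-h(z_1,\ldots,z_n).
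$$

Section A.1 proves this by an elementary form of the periodic-orbit argument of Livšic (1971). The right side telescopes. Hence, on any deterministic sequence, the average of $\ell$ over $T$ consecutive forecasts is within $2n/T$ of $\alpha$. Every exact rule is thus also a sequential calibration method, which suggests building exact rules from sequential ones.

A *plan* consists of a prediction rule for each time $t=1,\ldots,n+1$, together with fixed weights $q_t\ge0$ that sum to one. Rule $t$ uses $Z_1,\ldots,Z_{t-1}$ and $X_t$, and has miss probability $\ell_t(Z_1,\ldots,Z_t)$. To give the plan a *random start*, draw $J$ with $\operatorname{pr}(J=t)=q_t$, keep the last $J-1$ observations, and apply rule $J$ to them and to $X_{n+1}$. By stationarity,

$$
\operatorname{pr}(Y_{n+1}\notin\widehat C)
=\sum_tq_tE\{\ell_t(Z_{n+2-t},\ldots,Z_{n+1})\}
=E\Big\{\sum_tq_t\ell_t(Z_1,\ldots,Z_t)\Big\}. \tag{2}
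$$

Averaging over starting points is a known device in universal prediction (Algoet, 1992; Han, Jana and Wu, 2023). Gupta et al. (2021) use the related online-to-batch conversion for calibration with independent data. We use plans for which the last sum in (2) is controlled exactly.

Our basic plan paces a budget of misses over $m$ steps. At step $j$, a forecaster offers a set $C_j(a)$ for each nominal miss level $a\in(0,1)$. Define

$$
p_j=\frac{2(m-j+1)}{m(m+1)},\qquad \gamma_j=\frac{2}{m-j},\qquad j=1,\ldots,m,
$$

with $\gamma_m=\infty$. Start from a level $a_1\in[0,1]$, and call step $j$ *active* if $\min(a_j,1-a_j)\ge\gamma_j$.

- At an active step, report $C_j(a_j)$, let $M_j$ indicate a miss, and set $a_{j+1}=a_j-\gamma_j(M_j-a_j)$.
- At an inactive step, report the empty set with probability $a_j$ and the whole line otherwise. Set $M_j=a_j$ and $a_{j+1}=a_j$.

The level $a_j$ is the unspent budget divided by the remaining weight, as in re-solving methods for resource allocation (Jasin and Kumar, 2012). The budget is always spent in full, so that on every data sequence

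$$
\sum_{j=1}^mp_jM_j=a_1. \tag{3}
$$

For the *paced rule*, take $a_1=\alpha$ and use any forecaster computed from the preceding $n+1-m$ observations and the current covariate. The plan gives weight zero to the first $n+1-m$ times and weights $p_1,\ldots,p_m$ to the rest. We then apply a random start. The forecaster may be refitted at every step, and it need not be stable or symmetric.

**Theorem 1.** *For every $n$, every $1\le m\le n+1$, and every forecaster, the paced rule is exact.*

*Suppose in addition that the sets $C_t(a)$ offered at time $t$ satisfy*

$$
\big|\operatorname{pr}\{Y_t\notin C_t(a)\mid Z_s,\ s<t\}-a\big|\le e_t\quad\text{for all }a\in(0,1),
$$

*where $E(e_t^2)\le\epsilon^2$. Let $\pi=\operatorname{pr}(Y_{n+1}\notin\widehat C\mid J;\ Z_s,\ s\le n)$. Then*

$$
\{E(\pi-\alpha)^2\}^{1/2}\le(2/m)^{1/2}+3\epsilon .
$$

*The probability that the reported set comes from an inactive step is at most $c_\alpha(m^{-1}+\epsilon^2)$, where $c_\alpha$ depends only on $\alpha$.*

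Section A.2 proves (3) and Theorem 1. The forecaster acts as a working model. Coverage is exact however wrong that model is. When the model is right and $m$ is proportional to $n$, coverage conditional on the entire past is within order $n^{-1/2}$ of its target. Neither conclusion uses mixing or ergodicity.

**Remark 1.** Every valid half-length rule must sometimes report the whole line. Suppose $\widehat\zeta<\infty$ almost surely at every input. For any $\eta>0$, we can choose $s_1,\ldots,s_L$ successively so that each $s_t$ with $t>n$ is missed with probability at least $1-\eta$. Repeating this sequence from a random phase gives coverage at most $\eta+n/L$.

### 4.2 The efficiency bound for the target half-length

For independent residuals with density $f$, the efficient influence function for $\zeta$ is $\{I(S>\zeta)-\alpha\}/f(\zeta)$. Under stationarity, there are more local alternatives to consider. A series that rises slowly and resets rarely is stationary, although nearly every record from it shows a trend.

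Suppose a residual of age $un$ receives weight $w(u)/n$. Following a constant shift requires $\int_0^1w(u)\,du=1$, and following a trend requires $\int_0^1uw(u)\,du=0$. The smallest value of $\int_0^1w^2$ under these constraints is $4$. It is attained by $w(u)=4-6u$, the boundary weight of local linear regression (Fan and Gijbels, 1996). This suggests the efficient influence function

$$
\phi_{\rm eff}(s,u)=(4-6u)\,\frac{I(s>\zeta)-\alpha}{f(\zeta)}. \tag{4}
$$

The next theorem confirms the resulting bound without assuming that the estimator is linear or regular. We call a sequence *geometrically mixing* if $\beta(k)\le Cr^k$ for some $C<\infty$ and $r<1$.

**Theorem 2.** *For each $n$, consider a half-length rule with coverage at least $1-\alpha$ for every stationary, geometrically mixing residual sequence with continuous $F$. Let $b_n=\sup_FE(D)$ and $v_n=\sup_FE(D^2)$, where the suprema are over independent residuals with a common continuous distribution.*

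*(i) If $n^{1/2}b_n\to0$, and in particular if the rules are exact, then*

$$
\liminf_{n\to\infty}nv_n\ge4\alpha(1-\alpha).
$$

*(ii) With no condition on $b_n$, we have $\liminf_nnv_n\ge(4/e)\,\alpha(1-\alpha)$.*

Section A.3 contains the proof. Since $4/e>1$, no valid rule matches the accuracy in (1). Part (i) covers every valid rule whose excess coverage is negligible relative to its sampling error.

### 4.3 The estimator of the target half-length

We now turn (4) into an estimating equation that is unbiased under stationarity. Choose an integer $K\ge2$ and a number $\rho\in(0,1)$, and put

$$
m=\Big\lfloor\frac{n+1}{K+2}\Big\rfloor,\qquad \kappa=\frac{\bar\alpha\rho}{K+2}.
$$

Divide the first $(K+2)m$ times of the plan into consecutive blocks of length $m$. Let $\widehat H_k(x)$ be the fraction of residuals in block $k$ that exceed $x$, and let $Q_k(a)=\inf\{x:\widehat H_k(x)\le a\}$.

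The block version of the weight in (4), and its partial sums, are

$$
w_k=\frac{6k-2K-4}{K(K-1)},\qquad
c_k=\sum_{j\le k}w_j=\frac{k(3k-2K-1)}{K(K-1)},\qquad k=1,\ldots,K.
$$

They satisfy

$$
c_K=1,\qquad\sum_{k=1}^Kc_k=0,\qquad|c_k|\le1,\qquad\sum_{k=1}^Kw_k^2=\frac{4K+2}{K(K-1)}. \tag{5}
$$

Let $\Delta_k$ be $\widehat H_{k+1}\{Q_k(\alpha)\}-\alpha$, truncated to $[-\kappa,\kappa]$. It measures how badly the sample quantile of one block performs on the next. Under stationarity, the $\Delta_k$ share one unknown mean, so

$$
E\Big(\sum_{k=1}^Kc_k\Delta_k\Big)=0. \tag{6}
$$

We estimate $\zeta$ by solving $\widehat H_K(x)-\alpha-\sum_{k<K}c_k\Delta_k=0$, in the sense that

$$
\widetilde\zeta=Q_K\Big(\alpha+\sum_{k<K}c_k\Delta_k\Big). \tag{7}
$$

Under weak dependence, the excess miss rate of $\widetilde\zeta$ on block $K+1$ nearly equals the mean-zero statistic in (6). Algorithm 1 uses the last block to cancel the remaining difference.

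> **Algorithm 1. The RASTER method**
>
> **Input:** the residuals, $\alpha$, and values of $K$ and $\rho$ for which $m\kappa\ge1$.
>
> Steps 1–3 define a plan. Times not mentioned have weight zero.
>
> 1. Compute $\widetilde\zeta$ in (7) from blocks $1,\ldots,K$.
> 2. In block $K+1$, report the half-length $\widetilde\zeta$. If the number of misses reaches $\lceil m(\alpha+\kappa)\rceil$, report the whole line for the rest of the block. If the number of covered outcomes reaches $\lceil m(1-\alpha+\kappa)\rceil$, report the empty set for the rest of the block. Give each time weight $(1-\rho)/m$, and let $N$ be the final number of misses.
> 3. In block $K+2$, run the $m$ pacing steps with weights $\rho p_j$. Use the half-length $Q_K(a)$ at level $a$, and start from
> $$a_1=\alpha-\frac{1-\rho}{\rho}\Big(\frac Nm-\alpha-\sum_{k=1}^Kc_k\Delta_k\Big).$$
> 4. Apply a random start to this plan.
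>
> **Output:** the resulting half-length $\widehat\zeta$.

### 4.4 Coverage, consistency, and efficiency

**Theorem 3.** *Whenever $m\kappa\ge1$, Algorithm 1 is well defined and exact.*

Section A.4 proves (5) and Theorem 3. The result allows ties, periodic sequences, and nonergodic sequences.

**Theorem 4.** *Take $K=\lceil\log n\rceil$ and $\rho=n^{-1/4}$, so that $m\kappa\ge1$ for all large $n$. Let $F$ be continuous.*

*(i) If the residuals are ergodic, then $D\to0$ in probability.*

*(ii) If they are geometrically mixing and*

$$
\omega^2=\sum_{k\in\mathbb Z}\operatorname{cov}\{I(S_0>\zeta),I(S_k>\zeta)\}>0,
$$

*then $n^{1/2}D\to\mathrm{Normal}(0,4\omega^2)$ in distribution. If also $F$ has derivative $f(\zeta)>0$ at $\zeta$, then $n^{1/2}(\widehat\zeta-\zeta)\to\mathrm{Normal}\{0,4\omega^2/f(\zeta)^2\}$ in distribution.*

*(iii) If they are independent, then, uniformly in $F$,*

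$$
nE(D^2)\to4\alpha(1-\alpha),\qquad \operatorname{pr}(|\widehat\zeta|=\infty)=o(n^{-1}).
$$

Section A.5 contains the proof. Together, Theorems 2–4 give

$$
\lim_{n\to\infty}\ \inf_{\text{exact rules}}\ \sup_F\ nE(D^2)=4\alpha(1-\alpha).
$$

On independent data, exact coverage under all stationary distributions therefore costs a doubling of the standard deviation of the half-length, relative to split conformal prediction.

## 5 Discussion

Stationarity can replace exchangeability as the basis for finite-sample prediction intervals. A random start converts control of misses along a sequence into coverage at one time. The cost of this guarantee comes from linear trends, and removing them supplies the estimating equation that attains it.

The guarantee averages over the data and the randomization. On an unfavorable series, it may be met by often reporting the whole line. Empty sets are needed only for equality, and replacing an empty output with any interval leaves the rule valid. The constant four is asymptotic, and the truncation in Algorithm 1 is severe at moderate sample sizes. The paced rule, whose bound holds at every $n$, is the more natural choice there. We have not studied either method numerically.

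Two constants remain undetermined. For rules allowed to overcover by order $n^{-1/2}$, our results place the optimal factor between $4/e$ and $4$. For dependent residuals, we attain the variance $4\omega^2$ but do not show that it is the smallest possible.

---

# Supplementary Material

## A Proofs and technical derivations

By stationarity, the output of a random start has the same distribution as the output at time $J$ of the plan run from time one. This also holds jointly with the past and the outcome being predicted. We analyze the plan in this second form, and write $\|V\|_2=\{E(V^2)\}^{1/2}$.

### A.1 Proof of Proposition 1

If $h$ exists, taking expectations under stationarity gives exactness.

Conversely, suppose the rule is exact. A periodic sequence with a uniformly random phase is stationary. Hence $\ell-\alpha$ sums to zero over the windows of length $n+1$ that end within one period. Fix a point $o$ of the sample space, write $o^k$ for $k$ copies of it, and define

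$$
\begin{aligned}
h(z_1,\ldots,z_n)&=\sum_{k=1}^n\{\ell(o^{n+1-k},z_1,\ldots,z_k)-\alpha\},\\
\widetilde h(z_1,\ldots,z_n)&=\sum_{k=1}^n\{\ell(z_k,\ldots,z_n,o^k)-\alpha\}.
\end{aligned}
$$

Then $h$ is measurable and $|h|\le n$. The period $(o^n,z_1,\ldots,z_n)$ gives $h+\widetilde h=0$. The period $(o^n,z_1,\ldots,z_{n+1})$ gives

$$
h(z_1,\ldots,z_n)+\ell(z_1,\ldots,z_{n+1})-\alpha+\widetilde h(z_2,\ldots,z_{n+1})=0.
$$

Substituting $\widetilde h=-h$ proves the claim. ∎

### A.2 Proof of Theorem 1

The following lemma allows a random initial level, as needed for Algorithm 1.

**Lemma A.1.** *For any $a_1\in[0,1]$, the pacing steps keep $a_j\in[0,1]$ and satisfy (3).*

*Let $(\mathcal F_j)$ be a filtration for which $a_j$ is $\mathcal F_j$-measurable and $M_j$ is $\mathcal F_{j+1}$-measurable. Put $\pi_j=E(M_j\mid\mathcal F_j)$, and suppose $\|\pi_j-a_j\|_2\le\epsilon$ for all $j$. If $\tau$ is independent of the data and $\operatorname{pr}(\tau=j)=p_j$, then*

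$$
\|a_\tau-a_1\|_2\le(2/m)^{1/2}+2\epsilon, \tag{A.1}
$$

$$
\operatorname{pr}(\text{step }\tau\text{ is inactive})\le\bar\alpha^{-2}\{4\|a_\tau-\alpha\|_2^2+25m^{-2}\}. \tag{A.2}
$$

*Proof.* An active step changes the level by at most $\gamma_j\le\min(a_j,1-a_j)$, so the level stays in $[0,1]$.

Let $T_j=\sum_{i\ge j}p_i$. Then $T_{j+1}=(m-j)(m-j+1)/\{m(m+1)\}$, and $\gamma_jT_{j+1}=p_j$ for $j<m$. For such $j$, the update $a_{j+1}=a_j-\gamma_j(M_j-a_j)$ holds at both kinds of step. Therefore

$$
T_ja_j-T_{j+1}a_{j+1}=p_jM_j.
$$

The last step is inactive, so $T_ma_m=p_mM_m$. Summing over $j$ gives (3).

For (A.1), write

$$
a_1-a_j=\sum_{i<j}\gamma_i(M_i-\pi_i)+\sum_{i<j}\gamma_i(\pi_i-a_i),
$$

and note that

$$
\sum_{i<m}\gamma_i^2T_{i+1}=\frac{4}{m(m+1)}\sum_{k=1}^{m-1}\frac{k+1}{k}
\le\frac{8(m-1)}{m(m+1)}\le\min(8/m,\,2).
$$

The terms $M_i-\pi_i$ are martingale differences with variance at most $1/4$. The first sum, evaluated at $j=\tau$, therefore has second moment at most $\frac14\sum_{i<m}\gamma_i^2T_{i+1}\le2/m$.

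By Minkowski's inequality for each fixed $j$, the second sum at $j=\tau$ has second moment at most $\epsilon^2$ times

$$
\sum_jp_j\Big(\sum_{i<j}\gamma_i\Big)^2
=\sum_{i<m}\gamma_i^2T_{i+1}+2\sum_{i<k<m}\gamma_ip_k
\le2+2\sum_{i<m}\gamma_iT_{i+1}\le4.
$$

This proves (A.1).

If step $\tau$ is inactive, then $|a_\tau-\alpha|>\bar\alpha/2$ or $\gamma_\tau>\bar\alpha/2$. Markov's inequality bounds the probability of the first event by $4\bar\alpha^{-2}\|a_\tau-\alpha\|_2^2$. The second event places $\tau$ among the last $k=\lceil4/\bar\alpha\rceil$ steps. Their total weight is at most $k(k+1)/m^2\le25/(\bar\alpha m)^2$. This proves (A.2). ∎

*Proof of Theorem 1.* Equations (2) and (3), with $a_1=\alpha$, give exactness.

For accuracy, let $\mathcal F_j$ be generated by all observations before step $j$. At an active step, $|\pi_j-a_j|$ is at most the corresponding $e_t$, and at an inactive step it is zero. Lemma A.1 gives

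$$
\|\pi_\tau-\alpha\|_2\le\epsilon+\|a_\tau-\alpha\|_2\le(2/m)^{1/2}+3\epsilon.
$$

The variable $\pi$ has the distribution of $\pi_\tau$. The final assertion follows by inserting (A.1) into (A.2). ∎

### A.3 Proof of Theorem 2

We use positive residuals and work with their logarithms, still denoted $S_t$. The half-length is transformed likewise, with nonpositive values sent to $-\infty$. This changes neither coverage nor $D$.

*Step 1: a local trend.* Put $\sigma^2=\alpha(1-\alpha)$ and $\psi(x)=x\{I(x>0)-\alpha\}$. Let $F_0$ have density $f_0(x)=\sigma^2e^{-\psi(x)}$. This density is positive, bounded, and continuous, with $F_0(0)=1-\alpha$ and $f_0(0)=\sigma^2$. Let $\varepsilon_t$ be independent draws from $F_0$.

Fix $\lambda>0$, and define

$$
d_t=\lambda n^{-1/2}\{4-6(n+1-t)/n\},\qquad t=1,\ldots,n+1.
$$

This sequence is linear with slope $\delta=6\lambda n^{-3/2}$, and $d_{n+1}=4\lambda n^{-1/2}$. Let $P_\theta$ be the law of $S_t=\theta+\varepsilon_t$, and let $P_\theta'$ be the law of $S_t=\theta+d_t+\varepsilon_t$.

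*Step 2: the rule must cover under some trend.* Let $V_t$ be the stationary Markov chain on $\{0,1,\ldots\}$ that resets to zero with probability $1/L$ and otherwise increases by one. Take it independent of $(\varepsilon_t)$. The sequence $S_t=\delta V_t+\varepsilon_t$ is stationary and has a continuous marginal distribution. It satisfies $\beta(k)\le(1-1/L)^k$, because a reset erases the past.

With probability $(1-1/L)^n$, no reset occurs at times $2,\ldots,n+1$. Given this event and $V_1$, the record has law $P_\theta'$ with $\theta=\delta V_1-d_1$. The coverage assumption therefore gives

$$
1-\alpha\le\sup_\theta P_\theta'(S_{n+1}\le\widehat\zeta)+1-(1-1/L)^n.
$$

Let $L\to\infty$ with $n$ fixed. We can then choose $\theta=\theta_n$ such that

$$
E_{P_\theta'}(G)\ge-n^{-1},\qquad\text{where } G=F_0(\widehat\zeta-\theta-d_{n+1})-(1-\alpha). \tag{A.3}
$$

*Step 3: change of measure.* The function $\psi$ is Lipschitz, with derivative $I(x>0)-\alpha$ away from zero. Dominated convergence gives, as $d\to0$,

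$$
\int\frac{f_0(x-d)^2}{f_0(x)}\,dx-1
=E\big[\{e^{\psi(\varepsilon_1)-\psi(\varepsilon_1-d)}-1\}^2\big]
=\sigma^2d^2\{1+o(1)\}.
$$

We have $\max_t|d_t|\to0$ and $\sum_{t\le n}d_t^2\to4\lambda^2$. The chi-squared divergence $\chi_n^2$ of $P_\theta'$ from $P_\theta$ on the first $n$ observations thus satisfies

$$
\chi_n^2\to e^{4\sigma^2\lambda^2}-1.
$$

From here on, expectations and standard deviations are under $P_\theta$. As in Chapman and Robbins (1951), the Cauchy–Schwarz inequality and (A.3) give

$$
-n^{-1}\le E(G)+\chi_n\operatorname{sd}(G). \tag{A.4}
$$

*Step 4: the limit.* Let $v=\liminf_nnv_n$. There is nothing to prove if $v=\infty$, so pass to a subsequence on which $nv_n\to v<\infty$. Then $D=F_0(\widehat\zeta-\theta)-(1-\alpha)$ tends to zero in probability, and so does $\widehat\zeta-\theta$.

Write $G=D-d_{n+1}\bar f_n$. Here $\bar f_n$ is the average of $f_0$ over $[\widehat\zeta-\theta-d_{n+1},\,\widehat\zeta-\theta]$, taken to be zero when $\widehat\zeta$ is infinite. Boundedness and continuity of $f_0$ imply $\|\bar f_n-\sigma^2\|_2\to0$. Multiplying (A.4) by $n^{1/2}$ yields

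$$
4\lambda\sigma^2\le n^{1/2}\{E(D)+\chi_n\operatorname{sd}(D)\}+o(1). \tag{A.5}
$$

If $n^{1/2}b_n\to0$, then (A.5) gives $4\lambda\sigma^2\le v^{1/2}(e^{4\sigma^2\lambda^2}-1)^{1/2}$. Dividing by $\lambda$ and letting $\lambda\to0$ gives $v\ge4\sigma^2$, which is (i).

In general, $E(D)+\chi_n\operatorname{sd}(D)\le\|D\|_2(1+\chi_n^2)^{1/2}$. Thus (A.5) gives $4\lambda\sigma^2\le v^{1/2}e^{2\sigma^2\lambda^2}$. Taking $\lambda=1/(2\sigma)$ gives $v\ge4\sigma^2/e$, which is (ii). ∎

### A.4 Proof of Theorem 3

We first verify (5). Direct summation gives $\sum_kw_k=1$ and $\sum_kkw_k=K+1$. Hence $c_K=1$ and $\sum_kc_k=\sum_k(K+1-k)w_k=0$. The same two sums give

$$
\sum_kw_k^2=\frac{6(K+1)-2K-4}{K(K-1)}=\frac{4K+2}{K(K-1)}.
$$

The formula for $c_k$ is convex in $k$, with values zero at $k=0$ and one at $k=K$, so $c_k\le1$. Also $c_k\ge-1$, because

$$
K(K-1)(1+c_k)=(K-k)(K-k-1)+2k(k-1)\ge0.
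$$

Since $|\sum_{k<K}c_k\Delta_k|\le K\kappa<\bar\alpha$, the level in (7) lies in $(0,1)$.

The two quotas in Step 2 sum to more than $m$. At most one is therefore reached, and neither is exceeded. Consequently $|N/m-\alpha|\le\kappa+1/m\le2\kappa$, and

$$
\Big|\frac Nm-\alpha-\sum_{k=1}^Kc_k\Delta_k\Big|\le(K+2)\kappa=\bar\alpha\rho.
$$

It follows that $a_1\in[0,1]$. The value $\widetilde\zeta$ uses only blocks $1,\ldots,K$, and $a_1$ uses only blocks $1,\ldots,K+1$. Each prediction thus depends only on earlier residuals, and the plan is well defined.

By (3), the weighted sum of the miss probabilities of the plan is

$$
(1-\rho)\frac Nm+\rho a_1=\alpha+(1-\rho)\sum_{k=1}^Kc_k\Delta_k.
$$

Each $\Delta_k$ is the same bounded function of two consecutive blocks, so (6) holds under every stationary distribution. Equation (2) now gives exactness. ∎

### A.5 Proof of Theorem 4

Put $H=1-F$ and $\xi_k=\widehat H_k(\zeta)-\alpha$. For $a\in(0,1)$,

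$$
\widehat H_k\{Q_k(a)\}\le a\le\widehat H_k\{Q_k(a)-\}. \tag{A.6}
$$

Since $H$ is continuous, this implies

$$
|H\{Q_k(a)\}-a|\le\sup_x|\widehat H_k(x)-H(x)|. \tag{A.7}
$$

*Proof of (i).* Apply the ergodic theorem at finitely many quantiles of $F$ and use monotonicity between them. This shows that the empirical distribution function of a stretch of residuals converges uniformly to $F$, in probability, as its length grows. By stationarity, the position of the stretch does not matter.

The level in (7) is within $K\kappa\to0$ of $\alpha$, so (A.7) gives $H(\widetilde\zeta)\to\alpha$ in probability. Fix $u\in(0,1)$. Among the first $\lfloor um\rfloor$ residuals of block $K+1$, the numbers above and not above $\widetilde\zeta$ are $m\{u\alpha+o_p(1)\}$ and $m\{u(1-\alpha)+o_p(1)\}$. With probability tending to one, neither quota is reached during these times. Their total weight tends to $u$, and $u$ is arbitrary. Hence

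$$
\operatorname{pr}(\widehat\zeta=\widetilde\zeta)\to1, \tag{A.8}
$$

which proves (i). ∎

The other parts use an expansion of the type introduced by Bahadur (1966). We write $\widetilde O(r_n)$ for a quantity bounded in absolute value by $Cr_n(\log n)^C$. The constant $C$ depends only on $\alpha$ and the constants in the geometric mixing bound.

**Lemma A.2.** *Under geometric mixing, for all large $n$ there is an event of probability $1-O(n^{-2})$ on which neither quota is reached and*

$$
\begin{aligned}
\sup_x|\widehat H_K(x)-H(x)|&=\widetilde O(n^{-1/2}),\\
F(\widetilde\zeta)-(1-\alpha)&=\sum_{k=1}^Kw_k\xi_k+\widetilde O(n^{-3/4}),\\
a_1-\alpha&=\widetilde O(n^{-1/2}).
\end{aligned}
$$

*Proof.* Let $P$ be the marginal law of the residuals and $\widehat P_k$ the empirical law of block $k$. We first show that, with probability $1-O(n^{-2})$,

$$
|\widehat P_k(A)-P(A)|=\widetilde O\big[\{P(A)/n\}^{1/2}+n^{-1}\big] \tag{A.9}
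$$

simultaneously for all $k\le K+1$ and all intervals $A$, including single points.

Choose $L$ of order $\log n$ with $\beta(L)\le n^{-4}$. Split each block into $L$ subsequences with spacing $L$. Each has length $\nu$ of order $n/(\log n)^2$. By induction from the definition of $\beta$, its law is within total variation distance $\nu\beta(L)$ of that of an independent sample, as in the blocking argument of Yu (1994).

Partition the line into $n$ intervals of probability $1/n$. For an independent sample of size $\nu$, Bernstein's inequality bounds the deviation on each union $A$ of consecutive cells by

$$
C\big[\{P(A)\log n/\nu\}^{1/2}+\log n/\nu\big],
$$

except with probability $2n^{-6}$. There are at most $n^2$ such unions and $O\{(\log n)^2\}$ subsequences. Including the total variation errors, the probability of any failure is $O(n^{-2})$. Every interval lies between two such unions, the smaller possibly empty, whose probabilities differ by at most $2/n$. Averaging over the subsequences of a block proves (A.9).

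Work on this event. Taking half-lines in (A.9) gives $\sup_x|\widehat H_k-H|=\widetilde O(n^{-1/2})$ for every $k\le K+1$. Taking single points and using (A.6) gives $\widehat H_k\{Q_k(a)\}=a+\widetilde O(n^{-1})$. Taking the interval between $x$ and $\zeta$ gives

$$
\widehat H_k(x)=H(x)+\xi_k+\widetilde O(n^{-3/4})\quad\text{whenever }H(x)-\alpha=\widetilde O(n^{-1/2}). \tag{A.10}
$$

With (A.7), these facts imply

$$
H\{Q_k(a)\}=a-\xi_k+\widetilde O(n^{-3/4})\quad\text{whenever }a-\alpha=\widetilde O(n^{-1/2}). \tag{A.11}
$$

By (A.10) and (A.11),

$$
\widehat H_{k+1}\{Q_k(\alpha)\}-\alpha=\xi_{k+1}-\xi_k+\widetilde O(n^{-3/4}).
$$

This is $\widetilde O(n^{-1/2})$, whereas $\kappa$ has order $n^{-1/4}/\log n$. For large $n$ no truncation occurs, so the left side equals $\Delta_k$. Summation by parts, with $|c_k|\le1$ and $K=O(\log n)$, gives

$$
\sum_{k<K}c_k\Delta_k=\xi_K-\sum_{k=1}^Kw_k\xi_k+\widetilde O(n^{-3/4}).
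$$

Applying (A.11) to (7), we obtain

$$
H(\widetilde\zeta)=\alpha-\sum_{k=1}^Kw_k\xi_k+\widetilde O(n^{-3/4}),
$$

which is the stated expansion. A further application of (A.10) gives

$$
\widehat H_{K+1}(\widetilde\zeta)-\alpha
=\xi_{K+1}-\sum_{k=1}^Kw_k\xi_k+\widetilde O(n^{-3/4})
=\sum_{k=1}^Kc_k\Delta_k+\widetilde O(n^{-3/4}).
$$

The left side is $\widetilde O(n^{-1/2})$, so its absolute value is below $\kappa$ for large $n$. Neither quota is reached, and $N/m=\widehat H_{K+1}(\widetilde\zeta)$. Hence $a_1-\alpha=\widetilde O(n^{-3/4}/\rho)=\widetilde O(n^{-1/2})$. ∎

*Proof of (ii).* We use the following case of the functional central limit theorem of Herrndorf (1984). For a bounded, centered, stationary, geometrically mixing sequence with long-run variance $\omega^2>0$, the normalized partial-sum process converges weakly to $\omega B$, where $B$ is standard Brownian motion. Apply this to

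$$
B_n(u)=(Km)^{-1/2}\sum_{t\le uKm}\{I(S_t>\zeta)-\alpha\},\qquad0\le u\le1.
$$

Since $Kw_K=4$ and $K(w_{k+1}-w_k)=6/(K-1)$, summation by parts gives

$$
(Km)^{1/2}\sum_{k=1}^Kw_k\xi_k=4B_n(1)-\frac6{K-1}\sum_{k<K}B_n(k/K).
$$

As $K\to\infty$ and $B$ has continuous paths, the right side converges in distribution to

$$
\omega\Big\{4B(1)-6\int_0^1B(u)\,du\Big\}=\omega\int_0^1(6u-2)\,dB(u).
$$

This variable is normal with mean zero and variance $4\omega^2$. Since $Km/n\to1$, Lemma A.2 and (A.8) give the limit of $n^{1/2}D$.

If $f(\zeta)>0$, then $D\to0$ forces $\widehat\zeta\to\zeta$ in probability, and $D=\{f(\zeta)+o_p(1)\}(\widehat\zeta-\zeta)$. The limit of $n^{1/2}(\widehat\zeta-\zeta)$ follows. ∎

*Proof of (iii).* Under independence, the constants in Lemma A.2 do not depend on $F$. The $\xi_k$ are independent with mean zero and variance $\alpha(1-\alpha)/m$. By (5),

$$
nE\Big\{\Big(\sum_kw_k\xi_k\Big)^2\Big\}=\alpha(1-\alpha)\frac{n(4K+2)}{mK(K-1)}\to4\alpha(1-\alpha).
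$$

Both $D$ and $\sum_kw_k\xi_k$ are bounded by absolute constants, so the exceptional event in Lemma A.2 contributes $O(n^{-2})$ to their second moments. It follows that

$$
nE(D^2\mid J\text{ is in block }K+1)\to4\alpha(1-\alpha).
$$

Given that $J$ is in this block, an infinite half-length has probability $O(n^{-2})$.

In block $K+2$, independence gives $\pi_j=H\{Q_K(a_j)\}$ at each active step. By (A.7) and Lemma A.2, we can apply Lemma A.1 with $\epsilon=\widetilde O(n^{-1/2})$. Lemma A.2 also gives $\|a_1-\alpha\|_2=\widetilde O(n^{-1/2})$. Hence $\|\pi_\tau-\alpha\|_2^2$ and the probability of an inactive step are both $\widetilde O(n^{-1})$.

At an active step, the half-length is finite and $D=\alpha-\pi_\tau$. At an inactive step, $D^2\le1$. Block $K+2$ has total weight $\rho=n^{-1/4}$, so it contributes $\widetilde O(n^{-5/4})$ to both $E(D^2)$ and $\operatorname{pr}(|\widehat\zeta|=\infty)$. Adding the contributions of the two blocks proves (iii). ∎
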